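\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf Asymptotic Spectra of Compositions\\ of Independent Random Tensors\\ and a Nonlinear $S$-Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the $S$-transform and the Haagerup--Larsen theorem from matrices to homogeneous polynomial maps of any degree, that is, to tensors of any order. We use these results to find the limiting eigenvalue distributions of compositions and quotients of independent random tensors. The limits are shown to be universal for real or complex entries with finite variance and a H\"older continuous distribution.
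\end{abstract}

\section{Introduction}

The global behaviour of the eigenvalues of large non-Hermitian random matrices rests on two principles. The first is universality: the limit does not depend on the law of the entries. Its prototype is the circular law, see Girko \cite{Girko}, Bai \cite{Bai}, and Tao and Vu \cite{TV}. The second is that for bi-unitarily invariant matrices the limit can be read off from the $S$-transform, which turns products of matrices into products of functions. This is the theorem of Haagerup and Larsen \cite{HL}, whose matrix version is the single ring theorem \cite{GKZ}, \cite{RV}, \cite{HZ}. G\"otze, K\"osters and Tikhomirov \cite{GKT} combined the two principles into a general method, and applied it to products and quotients of independent matrices. Convergence of the spectrum has recently been proved for all polynomials in independent matrices with regular entries, by Han \cite{Han1}, \cite{Han2} and by Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite{CKMYZ}.

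In this paper we show that both principles remain valid when the random maps are \emph{nonlinear}. A tensor of order $d+1$ defines a map $F:\CC^n\to\CC^n$ whose components are forms of degree $d$, and composition takes the place of the matrix product. The eigenvalues of a pair of such maps are the numbers $\lambda$ for which
\[
F(x)=\lambda G(x)
\]
has a solution $x\ne0$. They are the $nd^{n-1}$ roots of the resultant $\Res(F-\lambda G)$, see \cite{DW}. For $G(x)=(x_1^d,\dots,x_n^d)$ they are the tensor eigenvalues of Qi \cite{Qi} and Lim \cite{Lim}. For $d=1$ they are the eigenvalues of the quotient $G^{-1}F$.

For $d\ge2$ the number of eigenvalues is exponential in $n$, and the usual tools (Hermitization, resolvents, bounds on small singular values, asymptotic freeness) are not available. The asymptotic description of such spectra was taken up by Cooper \cite{Cooper} for random hypergraphs. The closest earlier result that we know is due to Breiding and B\"urgisser \cite{BB}, who treated a single Gaussian tensor and the different equation $F(x)=\lambda x$. The limit laws of Gurau \cite{Gurau} and Bonnin \cite{Bonnin} concern measures defined by trace invariants, rather than by counting roots.

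Our approach has two parts. In the first part (Section \ref{sec:univ}) we prove universality for compositions of independent tensors. We replace the equations one at a time, as in the Lindeberg method. By Poisson's product formula, the expected logarithm of a resultant is a monotone function of the potentials $\E\log|f_r(\cdot)|$ of the equations $f_r$. This is an elementary form of the monotonicity of heights, cf.\ \cite{BGS}. The potentials are close to Gaussian ones except at the points where the central limit theorem fails. We show by a convexity argument that these points do not matter. (Convexity obtained from subharmonicity is used in a different way in \cite{CKMYZ}.)

In the second part (Sections \ref{sec:S} and \ref{sec:inv}) we attach to every map $F$ without non-trivial zeros $n$ positive random variables $\sigma_0(F),\dots,\sigma_{n-1}(F)$. For a Haar unitary matrix $U$ they satisfy
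\begin{equation}\label{intro1}
\sigma_k(F\circ U\circ G)\overset{d}{=}\sigma_k(F)\,\sigma_k(G)^{\deg F}.
\end{equation}
Moreover, if $V$ is a second Haar unitary matrix and $\lambda$ is a uniformly chosen eigenvalue of the pair $(U\circ F\circ V,G)$, then
\begin{equation}\label{intro2}
\lambda\overset{d}{=}e^{i\phi}\,\frac{\sigma_{n-1-k}(F)}{\sigma_k(G)},
\end{equation}
where $\phi$ and $k$ are uniform and all variables on the right are taken independent. Both identities are \emph{exact} for every $n$. For matrices, $\sigma_{\lfloor\theta n\rfloor}^{-2}$ converges to the $S$-transform at the point $-\theta$. Thus \eqref{intro1} extends the multiplicativity of the $S$-transform, and \eqref{intro2} extends the Haagerup--Larsen theorem. The proofs use integral geometry in the spirit of \cite{Howard} and \cite{BB}. For $d=1$, exact relations between singular values and eigenvalues were found by Wei and Fyodorov \cite{WF} and by Kieburg and K\"osters \cite{KK}.

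In Section \ref{sec:appl} we put the two parts together. For example, let $F$ and $G$ be compositions of independent random tensors of degrees $p_1,\dots,p_m$ and $q_1,\dots,q_l$, with the same total degree. Then the eigenvalue distribution converges almost surely to the rotation invariant law $\mu$ with
\[
\mu\Big\{|\lambda|^2\le\frac{t^\alpha}{(1-t)^\beta}\Big\}=t,\qquad
\alpha=\sum_{j=1}^m p_1\cdots p_{j-1},\quad \beta=\sum_{j=1}^l q_1\cdots q_{j-1}.
\]
The laws for products of square matrices and of spherical matrices in \cite{GKT} are the case of degree one of our Theorem \ref{thm:comp}. Our universality theorem has two limitations: each tensor enters only once, and discrete entry distributions are not covered.

\setcounter{tocdepth}{1}
\tableofcontents

\section{General Framework}\label{sec:frame}

Let $n\ge2$. For $x\in\CC^n$ we use the \emph{normalized} norm $\|x\|=(n^{-1}\sum_j|x_j|^2)^{1/2}$. For a vector of any length we write $\|x\|_\infty=\max_j|x_j|$ and $x^{[d]}=(x_j^d)_j$. A \emph{map of degree $d$} is a map $F:\CC^n\to\CC^n$ whose components are forms of degree $d\ge1$. It is \emph{regular} if $F(x)\neq0$ for all $x\ne0$. Compositions of regular maps are regular. All degrees are fixed as $n\to\infty$, unless stated otherwise.

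Let $f=(f_1,\dots,f_M)$ be a system of forms of degrees $e_1,\dots,e_M\ge1$ in $w\in\CC^M$. We denote its resultant by $\Res f$ and put
\[
\LL(f)=\frac1{e_1\cdots e_M}\log|\Res f|\in[-\infty,\infty).
\]
This quantity does not depend on the order of the forms or of the variables. We need the following classical facts, see \cite{Jou} and \cite[Chapter 3]{CLO}.
\begin{enumerate}
\item[(R1)] $\Res f$ is an irreducible polynomial in the coefficients, homogeneous of degree $\prod_{s\ne r}e_s$ in those of $f_r$. It vanishes if and only if the forms have a common zero $w\ne0$. Also $\Res(w_1^{e_1},\dots,w_M^{e_M})=1$.
\item[(R2)] For an $M\times M$ matrix $A$ we have $\Res(f\circ A)=(\det A)^{e_1\cdots e_M}\Res f$. If all degrees equal $e$, then $\Res(Af)=(\det A)^{e^{M-1}}\Res f$. The resultant is unchanged when a polynomial multiple of one form is added to another.
\item[(R3)] If $f_1,\dots,f_k$ involve only $w_1,\dots,w_k$, then $\LL(f)=\LL(f_1,\dots,f_k)+\LL(\bar f_{k+1},\dots,\bar f_M)$, where $\bar f_r$ is obtained by setting $w_1=\dots=w_k=0$.
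\item[(R4)] (Poisson's formula.) Fix $f_1,\dots,f_{M-1}$ and put $J=e_1\cdots e_{M-1}$. Either the resultant vanishes for every choice of the last form, or there are $w^1,\dots,w^J\in\CC^M$ such that, for every form $h$ of every degree $e\ge1$,
\[
\LL(f_1,\dots,f_{M-1},h)=\frac1J\sum_{j=1}^J\frac1e\log|h(w^j)|.
\]
The $w^j$ are suitably scaled representatives of the common zeros of $f_1,\dots,f_{M-1}$.
\end{enumerate}

Let $F$ and $G$ be maps of degree $d$, with $G$ regular. By (R1), the polynomial $\lambda\mapsto\Res(F-\lambda G)$ has degree $N=nd^{n-1}$. Let $\mu_{F,G}$ be the uniform distribution on its $N$ roots, counted with multiplicity. For $\varphi\in C_c^2(\CC)$ we have
\begin{equation}\label{green}
\int\varphi\,d\mu_{F,G}=\frac{d}{2\pi n}\int_{\CC}\Delta\varphi(\lambda)\,\LL(F-\lambda G)\,\mathrm d^2\lambda .
\end{equation}

A \emph{random tensor of degree $p$} is the map $T$ with components
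\[
T(x)_i=n^{-p/2}\sum_{j_1,\dots,j_p=1}^n\xi_{ij_1\dots j_p}\,x_{j_1}\cdots x_{j_p}.
\]
Here the entries are independent copies of a real or complex random variable $\xi$, whose law does not depend on $n$ and satisfies, for some $C,\gamma>0$,
\begin{equation}\label{entries}
\E\xi=0,\qquad \E|\xi|^2=1,\qquad \sup_{z\in\CC}\Pr\{|\xi-z|\le\eta\}\le C\eta^\gamma\quad(\eta>0).
\end{equation}
The last condition holds, for instance, if $\xi$ has a bounded density on the line or in the plane. Different tensors may have different entry laws. Since $\Res T$ is a non-zero polynomial in independent variables without atoms, $T$ is almost surely regular. The word \emph{Gaussian} always refers to the standard complex Gaussian law. We write $\Gamma_k$ for a Gamma variable with shape $k$ and scale $1$, and $C$ for constants independent of $n$.

\section{Universality of Eigenvalue Distributions of Compositions of Independent Random Tensors}\label{sec:univ}

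Fix $m\ge1$ and $l\ge0$. Let $T_1,\dots,T_m,S_1,\dots,S_l$ be independent random tensors of degrees $p_1,\dots,p_m,q_1,\dots,q_l$. We consider
\begin{equation}\label{model}
F=(T_1+A_1)\circ\dots\circ(T_m+A_m),\qquad G=S_1\circ\dots\circ S_l\circ D .
\end{equation}
Here $A_j$ is a non-random map of degree $p_j$, and $D(x)=(c_ix_i^q)_i$ is a non-random diagonal map. We assume that
\begin{equation}\label{bounds}
p_1\cdots p_m=q_1\cdots q_l\,q=:d,\qquad \|A_j(x)\|_\infty\le C\|x\|_\infty^{p_j},\qquad 0<|c_i|\le C.
\end{equation}
In this section $\lambda$ ranges over a fixed compact set, and all estimates are uniform in $\lambda$.

The \emph{potential} of a random form $h$ of degree $e$ is the function
\[
\psi_h(w)=\frac1e\,\E\log|h(w)|.
\]
We only use random forms whose coefficients have an integrable $\log^+$. Hence potentials and expectations of $\LL$ are well defined in $[-\infty,\infty)$.

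\begin{lem}\label{lem:compare}
Let $f$ and $f'$ be two systems, each consisting of $M$ independent random forms on $\CC^M$. The degrees of $f_r$ and $f_r'$ may differ. If $\psi_{f_r}\le\psi_{f_r'}+\varepsilon_r$ everywhere for each $r$, then
\[
\E\LL(f)\le\E\LL(f')+\sum_r\varepsilon_r .
\]
\end{lem}

\begin{proof}
Take $f$ and $f'$ independent and exchange the forms one by one. In step $r$, condition on the other $M-1$ forms. By (R4), the conditional expectations before and after the exchange are either both $-\infty$, or they are the averages of $\psi_{f_r}$ and $\psi_{f_r'}$ over the same points $w^j$.
\end{proof}

The components of $F-\lambda G$ are dependent. We make them independent by introducing variables for the intermediate values. Put $d_j=p_{j+1}\cdots p_m$ and $d_j'=q_{j+1}\cdots q_l\,q$. Let $M=(m+l)n$, and split $w\in\CC^M$ into blocks $u_1,\dots,u_m,v_0,\dots,v_{l-1}\in\CC^n$, where $u_m=x$. Put $z_j=v_j^{[d_j']}$ for $j<l$, and $z_l=D(x)$. Let $f$ be the system formed by the components of
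\begin{equation}\label{system}
\begin{aligned}
&(T_1+A_1)\big(u_1^{[d_1]}\big)-\lambda z_0,\\
&(T_j+A_j)\big(u_j^{[d_j]}\big)-u_{j-1}^{[d_{j-1}]} &&(2\le j\le m),\\
&S_j(z_j)-z_{j-1} &&(1\le j\le l).
\end{aligned}
\end{equation}
These $M$ forms are independent, and each of them can be written as
\begin{equation}\label{row}
f_r(w)=\tau_r(y_r(w))+h_r(w),\qquad \|y_r(w)\|_\infty^{p}+|h_r(w)|\le C\|w\|_\infty^{e_r}.
\end{equation}
Here $e_r=\deg f_r$, and $\tau_r$ is a component of a random tensor of degree $p=p(r)$. The form $h_r$ is non-random, and $y_r$ is one of the $m+l$ non-random maps $u_j^{[d_j]}$, $z_j$ $(j\ge1)$. The degree $e_r/p$ of $y_r$ divides $d$. For fixed $y\ne0$ we have
\begin{equation}\label{zeta}
\tau_r(y)=\|y\|^p\zeta,\qquad \zeta=\sum_I\omega_I\xi_I,\qquad \omega_{j_1\dots j_p}=\frac{y_{j_1}\cdots y_{j_p}}{n^{p/2}\|y\|^p},\qquad\sum_I|\omega_I|^2=1 .
\end{equation}
The facts that we need about such sums are collected in Lemma \ref{lem:sums} in the Appendix.

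\begin{lem}\label{lem:system}
The system \eqref{system} satisfies
\[
\LL(f)=\LL(F-\lambda G),\qquad \E\LL(f)\ge-Cn,\qquad \E|\LL(f)-\E\LL(f)|^4\le Cn^2 .
\]
\end{lem}

\begin{proof}
We eliminate the coordinates of $v_0,\dots,v_{l-1},u_1,\dots,u_{m-1}$, in this order. Such a coordinate $w_s$ occurs only through one power $w_s^e$, and the system contains a form $h-w_s^e$ with $h$ free of $w_s$. By (R2) we may substitute $h$ for $w_s^e$ in all other forms. By (R3) and (R1) we may then delete $w_s$ and the form $h-w_s^e$ without changing $\LL$. At the end we are left with $F-\lambda G$.

By Lemma \ref{lem:sums}(ii),
\[
e_r\psi_{f_r}\ge\log\max\{\|y_r\|^p,|h_r|\}-C .
\]
We compare the $i$th form containing $T_j$ with $n^{-1/2}\sum_kg^{(j)}_{ik}u_{jk}^{d_j}$, where the $g^{(j)}$ are independent Gaussian matrices. We compare the $i$th form containing $S_j$ with the coordinate $v_{j-1,i}$. Lemma \ref{lem:compare}, (R2) and (R3) give
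\[
\E\LL(f)\ge\sum_{j=1}^m\frac1{d_j}\E\log|\det(n^{-1/2}g^{(j)})|-Cn .
\]
Each expectation on the right equals $\frac12\sum_{k=1}^n\E\log(\Gamma_k/n)\ge-Cn$. This proves the second claim. In particular, $\LL(f)$ is integrable.

Finally, let $\mathbf E_r$ denote expectation with respect to $f_r$. By (R4), $\LL(f)-\mathbf E_r\LL(f)$ is an average of the centred variables $e_r^{-1}\log|f_r(w^j)|-\psi_{f_r}(w^j)$, where the $w^j$ depend only on the other forms. Its $L^4$ norm is bounded, by Lemma \ref{lem:sums}(ii) and Minkowski's inequality. Hence the $M$ martingale differences of $\LL(f)$ are bounded in $L^4$, and Burkholder's inequality gives the last claim.
\end{proof}

\begin{thm}\label{thm:univ}
Assume \eqref{entries} and \eqref{bounds}. Let $F',G'$ be defined by \eqref{model} with Gaussian tensors in place of the $T_j$ and $S_j$. Then, for every continuous function $\varphi$ with compact support,
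\[
\lim_{n\to\infty}\Big(\int\varphi\,d\mu_{F,G}-\E\int\varphi\,d\mu_{F',G'}\Big)=0\qquad\text{almost surely}.
\]
\end{thm}

\begin{proof}
We may assume that $\varphi\in C_c^2(\CC)$. By \eqref{green} and Lemma \ref{lem:system}, the fourth central moment of $\int\varphi\,d\mu_{F,G}$ is $O(n^{-2})$. Let $f'$ be the Gaussian version of \eqref{system}. By the Borel--Cantelli lemma and \eqref{green}, it remains to prove that
\begin{equation}\label{goal}
\E\LL(f)-\E\LL(f')=o(n).
\end{equation}

\emph{Step 1: A family of perturbed systems.} For $y\in\CC^n$ put
\[
\kappa_j(y)=\frac{y_j^2}n\quad(1\le j\le n),\qquad \kappa_0(y)=\sum_{j=1}^n\kappa_j(y),\qquad B(y)=\max_{0\le j\le n}|\kappa_j(y)|^{1/2}.
\]
Then $B(y)\le\|y\|$, and the weights in \eqref{zeta} satisfy
\begin{equation}\label{weights}
\max_I|\omega_I|\le\Big(\frac{B(y)}{\|y\|}\Big)^p,\qquad \Big|\sum_I\omega_I^2\Big|\le\Big(\frac{B(y)}{\|y\|}\Big)^{2p}.
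\end{equation}
So $\zeta$ is nearly Gaussian unless $B(y)$ is comparable to $\|y\|$. We shall drown the remaining points in additional noise. Let $K=2dn$, let $g_{rj}$ be new independent Gaussian variables, and define for $s\in\mathbb R$
\[
f_{r,s}=f_r^K+e^{sK}\sum_{j=0}^ng_{rj}\,\kappa_j(y_r)^{pK/2},\qquad \Phi(s)=\E\LL(f_{1,s},\dots,f_{M,s}).
\]
The form $f_{r,s}$ has degree $e_rK$. For Gaussian $g$ and $v>0$ we have $\E\log|a+vg|=\log\max\{|a|,v\}+O(1)$. Therefore, uniformly in $s$ and $w$,
\begin{equation}\label{pot}
e_r\psi_{f_{r,s}}=\E\log\max\{|f_r|,\,e^sB(y_r)^p\}+O\Big(\frac{\log n}n\Big).
\end{equation}
The resultant of the perturbed system is a polynomial in $z=e^{sK}$. Its distribution does not change when $z$ is multiplied by a number of modulus one. Thus $\Phi(s)$ is, up to a positive factor, the expected mean of the logarithm of the modulus of this polynomial over the circle $|z|=e^{sK}$. By Jensen's formula, $\Phi$ is \emph{convex and non-decreasing}.

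\emph{Step 2: Weak noise.} Fix $R>0$. By Lemma \ref{lem:sums}(i) and the inequality $B(y)\le\|y\|$,
\[
\E\log|f_r|\le\E\log\max\{|f_r|,e^{-R}B(y_r)^p\}\le\E\log|f_r|+Ce^{-\gamma'R}.
\]
Lemma \ref{lem:compare} and \eqref{pot} now give
\begin{equation}\label{weak}
|\Phi(-R)-\E\LL(f)|\le Cne^{-\gamma'R}+o(n).
\end{equation}
In particular $\Phi(-R)\ge-Cn$, by Lemma \ref{lem:system}.

\emph{Step 3: Very strong noise.} We claim that
\begin{equation}\label{strong}
\Phi(s_n)\le Cn\qquad\text{for } s_n=\tfrac12\log n .
\end{equation}
Let $Q=(Q_1,\dots,Q_{m+l})$ list the forms $\kappa_0(y_r)^{pK/(2e_r)}$, one for each tensor. They have degree $K$, and $\|Q(w)\|_\infty\le C^K\|w\|_\infty^K$. By \eqref{row}, both $\E|f_r(w)|$ and $\sqrt n\,|\kappa_j(y_r)|^{p/2}$, $j\ge1$, are at most $C\|w\|_\infty^{e_r}$. Hence \eqref{pot} and the concavity of the logarithm yield
\[
\psi_{f_{r,s_n}}(w)\le C+\frac1K\log\max\big\{\|w\|_\infty^K,\ n^{K/2}\|Q(w)\|_\infty\big\}.
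\]
Let $X$ and $Y$ be independent Gaussian matrices of sizes $M\times M$ and $M\times(m+l)$. By Lemma \ref{lem:compare},
\[
\Phi(s_n)\le Cn+\E\LL\big(Xw^{[K]}+n^{K/2}YQ(w)\big).
\]
Condition on $Y$. Multiplying the system by a unitary matrix changes neither $\LL$ nor the law of $X$. So we may assume that only $m+l$ rows of $Y$ are non-zero. The corresponding forms have potentials at most $\log\|w\|_\infty+C\log n+\log^+\|Y\|$, where $\|Y\|$ is the operator norm. The components of $Xw^{[K]}$ have potentials at least $\log\|w\|_\infty-C$. A second application of Lemma \ref{lem:compare}, together with (R2), gives
\[
\E\LL\big(Xw^{[K]}+n^{K/2}YQ(w)\big)\le\frac1K\E\log|\det X|+C\log n\le\frac{M\log M}{K}+C\log n .
\]
This proves \eqref{strong}.

\emph{Step 4: Noise of fixed strength.} For large $n$ we have $R<s_n$. Convexity and Steps 2 and 3 give
\[
0\le\Phi(R)-\Phi(-R)\le\frac{2R}{s_n+R}\big(\Phi(s_n)-\Phi(-R)\big)\le\frac{CRn}{\log n}.
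\]
Consequently
\begin{equation}\label{fixed}
|\Phi(R)-\E\LL(f)|\le Cne^{-\gamma'R}+o(n).
\end{equation}
The same bound holds for $f'$ and its function $\widetilde\Phi$.

It remains to compare $\Phi(R)$ and $\widetilde\Phi(R)$. Given $\varepsilon>0$, let $\delta$ be as in Lemma \ref{lem:sums}(iii). Fix $r$ and $w$, write $y=y_r(w)$, and compare the main terms of \eqref{pot} for $f_r$ and $f_r'$ at $s=R$. They agree if $y=0$. If $B(y)^p\le\delta\|y\|^p$, they differ by at most $\varepsilon$, by \eqref{weights} and Lemma \ref{lem:sums}(iii). Otherwise they differ by at most $2e^{-R}/\delta$, because $z\mapsto\log\max\{|z|,t\}$ has Lipschitz constant $1/t$ and $\E|\zeta|\le1$. By Lemma \ref{lem:compare} and \eqref{fixed},
\[
\limsup_{n\to\infty}\frac1n|\E\LL(f)-\E\LL(f')|\le C\big(\varepsilon+e^{-R}/\delta+e^{-\gamma'R}\big).
\]
Letting $R\to\infty$ and then $\varepsilon\to0$, we obtain \eqref{goal}.
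\end{proof}

\section{An \texorpdfstring{$S$}{S}-Transform for Polynomial Maps}\label{sec:S}

Let $A$ be a linear map between two Hermitian spaces of dimension $n-1$. For $0\le k\le n-1$ put
\[
\mathsf e_k(A)=\binom{n-1}k^{-1}\|\Lambda^kA\|_{\mathrm{HS}}^2 .
\]
Here $\|\Lambda^kA\|^2_{\mathrm{HS}}$ is the sum of the squared moduli of the $k\times k$ minors of $A$ in orthonormal bases.

\begin{lem}\label{lem:schur}
For independent Haar unitary matrices $u,v$ of size $n-1$,
\[
\E\mathsf e_k(AuB)=\mathsf e_k(A)\,\mathsf e_k(B),\qquad
\E|\det(uAv-B)|^2=\sum_{k=0}^{n-1}\mathsf e_{n-1-k}(A)\,\mathsf e_k(B).
\]
\end{lem}

\begin{proof}
The representations $\Lambda^k$ of the unitary group are irreducible and inequivalent. The first identity is Schur's orthogonality relation. The same relation shows that distinct minors of $uAv$ are orthogonal, and that a minor of size $j$ has second moment $\binom{n-1}j^{-1}\mathsf e_j(A)$. The second identity follows by expanding the determinant into products of minors of $uAv$ and complementary minors of $B$.
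\end{proof}

A regular map $F$ of degree $d$ induces a holomorphic self-map $[F]$ of the projective space $\PP^{n-1}$. For $\|x\|=1$, its differential in the Fubini--Study metric is
\[
J_F(x)=\|F(x)\|^{-1}\,P\circ \mathrm DF(x)\big|_{x^\perp}:\ x^\perp\to F(x)^\perp ,
\]
where $P$ is the orthogonal projection onto $F(x)^\perp$. Let $dx$ be the uniform distribution on the sphere $\|x\|=1$, and let $\Omega$ be the Fubini--Study form of total volume one. Diagonalizing $J_F^*J_F$ shows that $\mathsf e_k(J_F)\,\Omega^{n-1}=([F]^*\Omega)^k\wedge\Omega^{n-1-k}$. Since $[F]^*\Omega$ is cohomologous to $d\cdot\Omega$, we have
\[
\int\mathsf e_k(J_F(x))\,dx=d^k .
\]

\begin{defn}
For $0\le k\le n-1$, let $\sigma_k(F)$ denote the random variable $\|F(x)\|$, where $x$ has the distribution $d^{-k}\mathsf e_k(J_F(x))\,dx$. If $F$ is random, we first sample $F$ and then $x$.
\end{defn}

Thus $\sigma_0(F)$ is the stretching factor of $F$ when the direction of the input is uniform, and $\sigma_{n-1}(F)$ is the stretching factor when the direction of the output is uniform.

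\begin{thm}\label{thm:mult}
Let $F$ and $G$ be regular maps of degrees $p$ and $q$, and let $U$ be a Haar unitary matrix. Then, for every $k$,
\[
\sigma_k(F\circ U\circ G)\overset d=\sigma_k(F)\,\sigma_k(G)^p,
\]
where the two factors are independent.
\end{thm}

\begin{proof}
Put $H=F\circ U\circ G$, fix $x$, and let $y=UG(x)/\|G(x)\|$. Then
\[
\|H(x)\|=\|F(y)\|\,\|G(x)\|^p,\qquad J_H(x)=J_F(y)\,U\,J_G(x).
\]
The vector $y$ is uniform. Given $y$, the restriction of $U$ is a uniformly distributed isometry from $G(x)^\perp$ onto $y^\perp$. By Lemma \ref{lem:schur}, for bounded measurable $\varphi$,
\[
\E\varphi(\sigma_k(H))=\iint\varphi\big(\|F(y)\|\,\|G(x)\|^p\big)\,\frac{\mathsf e_k(J_F(y))}{p^k}\,\frac{\mathsf e_k(J_G(x))}{q^k}\,dy\,dx .\qedhere
\]
\end{proof}

We now compute $\sigma_k$ for the two kinds of factors in \eqref{model}.

\begin{lem}\label{lem:gauss}
For a Gaussian tensor $T$ of any degree, $\sigma_k(T)^2\overset d=\Gamma_{n-k}/n$.
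\end{lem}

\begin{proof}
Fix $x$ with $\|x\|=1$. The vector $T(x)$ has independent Gaussian entries, so $n\|T(x)\|^2\overset d=\Gamma_n$. The restriction of $\mathrm DT(x)$ to $x^\perp$ is uncorrelated with $T(x)$, hence independent of it, and its law is invariant under left multiplication by unitary matrices. Therefore $\mathbf E\{\mathsf e_k(J_T(x))\mid T(x)\}$ is a constant multiple of $\|T(x)\|^{-2k}$. This weight changes the Gamma density with shape $n$ into the one with shape $n-k$.
\end{proof}

For $q\ge1$ define
\[
H_q(b)=\int_0^\infty e^{-w-bw^q}\,dw\qquad(b\ge0).
\]
This function is continuous and decreases strictly from $1$ to $0$. For a probability measure $\nu$ on $(0,\infty)$ and $0<\theta<1$, let $b(\theta)>0$ be the unique solution of
\begin{equation}\label{btheta}
\int H_q\big(a\,b(\theta)\big)\,\nu(da)=1-\theta .
\end{equation}

\begin{lem}\label{lem:diag}
Let $D(x)=(c_ix_i^q)_i$ with $c_i\ne0$. Suppose that the empirical distribution of the numbers $a_i=|c_i|^2$ converges weakly to a probability measure $\nu$ on $(0,\infty)$. If $k/n\to\theta\in(0,1)$, then
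\[
\sigma_k(D)^2\to\frac{\theta}{b(\theta)(1-\theta)^q}\qquad\text{in probability}.
\]
\end{lem}

\begin{proof}
Let $\|x\|=1$ and $u_i=|x_i|^2/n$. Under $dx$, the vector $u$ is uniform on the simplex. Also $\|D(x)\|^2=n^{q-1}\sum_ia_iu_i^q$. The derivative of $D$ at $x$ is $A=\operatorname{diag}(qc_ix_i^{q-1})$, and $Ax=qD(x)$. Let $\Pi$ be the orthogonal projection of $\Lambda^{k+1}\CC^n$ onto $x\wedge\Lambda^k(x^\perp)$. Then
\[
q^2\|D(x)\|^{2k+2}\,\|\Lambda^kJ_D(x)\|_{\mathrm{HS}}^2=\|(\Lambda^{k+1}A)\Pi\|^2_{\mathrm{HS}}.
\]
The diagonal entry of $\Pi$ indexed by a set $I$ of size $k+1$ is $\sum_{j\in I}u_j$. Hence, under the distribution defining $\sigma_k(D)$, the density of $u$ is proportional to
\begin{equation}\label{udens}
\frac{Z(u)}{(\sum_ia_iu_i^q)^{k+1}},\qquad\text{where}\quad Z(u)=\sum_{|I|=k+1}\Big(\sum_{j\in I}u_j\Big)\prod_{i\in I}a_iu_i^{q-1}.
\end{equation}
Consider a random point $(b,w)\in(0,\infty)^{1+n}$ with density proportional to
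\[
b^k\,Z(w)\exp\Big(-\sum_iw_i-b\sum_ia_iw_i^q\Big).
\]
Given $w$, the variable $W_1=b\sum_ia_iw_i^q$ has the law of $\Gamma_{k+1}$. Integrating out $b$ leaves $e^{-\sum w_i}$ times the function \eqref{udens}, which is homogeneous of degree $-k$. So $W_2=\sum_iw_i$ has the law of $\Gamma_{n-k}$, and $w/W_2$ has the law of $u$. It follows that
\begin{equation}\label{diagrep}
\sigma_k(D)^2\overset d=\frac{W_1/n}{b\,(W_2/n)^q}.
\end{equation}

To find the law of $b$, put $\pi_i(b)=1-H_q(a_ib)$. The integrals of the three functions $1$, $ba_iw^{q-1}$ and $a_iw^q$ against $e^{-w-ba_iw^q}dw$ are $1-\pi_i$, $\pi_i/q$ and $\pi_i'$. The density of $b$ is therefore proportional to
\[
\sum_{|I|=k+1}\ \sum_{j\in I}\pi_j'(b)\prod_{i\in I\setminus\{j\}}\pi_i(b)\prod_{i\notin I}(1-\pi_i(b)).
\]
This is the density of the $(k+1)$th smallest of $n$ independent variables with distribution functions $\pi_1,\dots,\pi_n$. By the law of large numbers and \eqref{btheta}, $b\to b(\theta)$ in probability. Since $W_1/n\to\theta$ and $W_2/n\to1-\theta$, the claim follows from \eqref{diagrep}.
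\end{proof}

\begin{rem}\label{rem:S}
For $q=1$, equation \eqref{btheta} reads $\int ab/(1+ab)\,\nu(da)=\theta$. By the definition of Voiculescu's $S$-transform, $S_\nu(-\theta)=b(\theta)(1-\theta)/\theta$. The law of $\sigma_k(F)$ is unchanged when $F$ is composed with unitary matrices on either side. Hence, for invertible matrices whose squared singular values have limit distribution $\nu$,
\[
\sigma_{\lfloor\theta n\rfloor}^{-2}\to S_\nu(-\theta)\qquad\text{in probability}.
\]
\end{rem}

\section{Eigenvalue Distributions of Bi-Unitarily Invariant Maps}\label{sec:inv}

In this section $F$ and $G$ are non-random regular maps of degree $d$, and $U,V$ are independent Haar unitary matrices. We write $UFV$ for $U\circ F\circ V$, and $\phi$ for an independent uniform angle. By integration, Theorem \ref{thm:exact}, like Theorem \ref{thm:mult}, extends to independent random maps $F$ and $G$.

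\begin{thm}\label{thm:exact}
For every bounded measurable function $\varphi$,
\[
\E\int\varphi\,d\mu_{UFV,G}=\frac1n\sum_{k=0}^{n-1}\E\varphi\Big(e^{i\phi}\,\frac{\sigma_{n-1-k}(F)}{\sigma_k(G)}\Big),
\]
where the numerator and the denominator are independent.
\end{thm}

\begin{proof}
We first identify the eigenvalues with the intersection points of two graphs, cf.\ \cite{DTZ}. Call $[x]\in\PP^{n-1}$ a \emph{coincidence point} of $(F,G)$ if $F(x)=\lambda(x)G(x)$ for some number $\lambda(x)$. These points correspond to the intersection of the graphs of $[F]$ and $[G]$ in $\PP^{n-1}\times\PP^{n-1}$. Each graph has cohomology class $\sum_kd^k\Omega_1^k\Omega_2^{n-1-k}$, so the intersection number is $\sum_kd^kd^{n-1-k}=N$.

On the open set of regular pairs whose graphs meet transversally, there are thus exactly $N$ coincidence points, and they depend continuously on the pair. For a generic pair, the line $F-\lambda G$ meets the reduced hypersurface $\{\Res=0\}$ in $N$ distinct points. By (R1), each of these $N$ roots is one of the $N$ numbers $\lambda(x)$. By continuity, for \emph{every} transversal pair,
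\begin{equation}\label{coinc}
\mu_{F,G}=\frac1N\sum_{[x]}\delta_{\lambda(x)} .
\end{equation}
The unitary group acts transitively on $\PP^{n-1}$. By Sard's theorem, the pair $(UFV,G)$ is therefore almost surely transversal.

For each $x$, the point $[UF(Vx)]$ is uniformly distributed. We apply the Kac--Rice formula, that is, the coarea formula for the two projections of the manifold $\{([x],U,V):[UF(Vx)]=[G(x)]\}$, cf.\ \cite{Howard}. Together with \eqref{coinc}, it gives
\begin{equation}\label{KR}
N\,\E\int\varphi\,d\mu_{UFV,G}=\int\mathbf E\Big\{\varphi(\lambda(x))\,|\det\Theta(x)|^2\ \Big|\ [UF(Vx)]=[G(x)]\Big\}\,dx ,
\end{equation}
where $\Theta(x)$ is the difference of the differentials of $[UFV]$ and $[G]$ at $[x]$.

Under the conditional law, $y=Vx$ is uniform, and
\[
U\frac{F(y)}{\|F(y)\|}=e^{i\phi}\frac{G(x)}{\|G(x)\|}
\]
with an independent uniform angle $\phi$. Given $y$ and $\phi$, the restrictions $v:x^\perp\to y^\perp$ of $V$ and $u:F(y)^\perp\to G(x)^\perp$ of $e^{-i\phi}U$ are independent uniform isometries. We have
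\[
\lambda(x)=e^{i\phi}\frac{\|F(y)\|}{\|G(x)\|},\qquad\Theta(x)=uJ_F(y)v-J_G(x).
\]
By Lemma \ref{lem:schur}, the right-hand side of \eqref{KR} equals
\[
\sum_{k=0}^{n-1}\iint\E\varphi\Big(e^{i\phi}\frac{\|F(y)\|}{\|G(x)\|}\Big)\,\mathsf e_{n-1-k}(J_F(y))\,\mathsf e_k(J_G(x))\,dy\,dx .
\]
The weight in each term has total mass $d^{n-1}=N/n$. This proves the theorem.
\end{proof}

The next result is the analogue of the convergence statement in the single ring theorem. It needs no bounds on the coefficients or on the conditioning of the maps.

\begin{thm}\label{thm:limit}
Let $F_n$ and $G_n$ be regular maps of fixed degree $d$ on $\CC^n$. Suppose that, for almost every $\theta\in(0,1)$, the variables $\sigma_{\lfloor\theta n\rfloor}(F_n)$ and $\sigma_{\lfloor\theta n\rfloor}(G_n)$ converge in distribution to variables $\rho_F(\theta)$ and $\rho_G(\theta)$ with values in $(0,\infty)$. Then $\mu_{UF_nV,G_n}$ converges weakly in probability to the non-random probability measure $\mu$ given by
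\[
\int\varphi\,d\mu=\int_0^1\E\varphi\Big(e^{i\phi}\,\frac{\rho_F(1-t)}{\rho_G(t)}\Big)\,dt ,
\]
with independent variables on the right-hand side.
\end{thm}

\begin{proof}
Write the sum in Theorem \ref{thm:exact} as an integral over $t$, with $k=\lfloor tn\rfloor$. For irrational $t$ we have $n-1-k=\lfloor(1-t)n\rfloor$. By dominated convergence, the mean measures converge weakly to $\mu$. For $\varphi\in C_c^2(\CC)$, apply \eqref{green} to the difference of two independent copies. Lemma \ref{lem:var} in the Appendix and Minkowski's inequality then give
\[
\Var\int\varphi\,d\mu_{UF_nV,G_n}\le\frac{Cd^2}n\,\|\Delta\varphi\|_{L^1}^2 .
\]
So the measures converge vaguely in probability. The convergence is weak because $\mu$ has total mass one.
\end{proof}

\begin{rem}
Take $d=1$ and let $G_n$ be the identity. By Remark \ref{rem:S}, the limit is the law of $e^{i\phi}S_\nu(t-1)^{-1/2}$ with $t$ uniform on $(0,1)$. This is the formula of Haagerup and Larsen \cite{HL}.
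\end{rem}

\section{Applications}\label{sec:appl}

\subsection{Compositions and Quotients of Independent Random Tensors}

Consider the model \eqref{model} without the shifts $A_j$, and put
\[
\alpha=\sum_{j=1}^mp_1\cdots p_{j-1},\qquad\beta=\sum_{j=1}^lq_1\cdots q_{j-1}.
\]
Empty products are $1$ and empty sums are $0$.

\begin{thm}\label{thm:comp}
Let $F=T_1\circ\dots\circ T_m$ and $G=S_1\circ\dots\circ S_l\circ D$, and assume \eqref{entries} and \eqref{bounds}. Suppose that the empirical distribution of the $|c_i|^2$ converges weakly to a probability measure $\nu$ on $(0,\infty)$, and define $b(t)$ by \eqref{btheta}. Then, almost surely, $\mu_{F,G}$ converges weakly to the law of $r(t)e^{i\phi}$, where $t\in(0,1)$ and $\phi$ are independent and uniform, and
\begin{equation}\label{radius}
r(t)^2=\frac{t^{\alpha}}{(1-t)^{\beta}}\left(\frac{b(t)(1-t)^q}{t}\right)^{d/q}.
\end{equation}
\end{thm}

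\begin{proof}
By Theorem \ref{thm:univ}, applied to a countable dense set of test functions, it suffices to find the limit of the mean measure for Gaussian tensors. The law of a Gaussian tensor is invariant under composition with unitary matrices on both sides. We may therefore insert independent Haar unitary matrices between all consecutive factors, and at both ends of $F$. Theorem \ref{thm:mult} gives
\[
\sigma_k(F)\overset d=\prod_{j=1}^m\sigma_k(T_j)^{p_1\cdots p_{j-1}},\qquad
\sigma_k(G)\overset d=\sigma_k(D)^{d/q}\prod_{j=1}^l\sigma_k(S_j)^{q_1\cdots q_{j-1}}.
\]
Let $k/n\to t\in(0,1)$. By Lemmas \ref{lem:gauss} and \ref{lem:diag}, in probability,
\[
\sigma_{n-1-k}(F)^2\to t^\alpha,\qquad\sigma_k(G)^2\to(1-t)^\beta\Big(\frac t{b(t)(1-t)^q}\Big)^{d/q}.
\]
The claim now follows from Theorem \ref{thm:exact} and dominated convergence.
\end{proof}

\subsection{Spherical Ensembles}

Let $D$ be the identity matrix. Then $q=1$, $b(t)=t/(1-t)$, and $r(t)^2=t^\alpha(1-t)^{-\beta}$, as announced in the Introduction. If $\alpha=\beta$, the limit has the density
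\[
\frac1{\pi\alpha\,|\lambda|^{2-2/\alpha}\,(1+|\lambda|^{2/\alpha})^2}.
\]
This is the density obtained in \cite{GKT} for a product of $\alpha$ spherical matrices. For instance, the equation $T_1(T_2(x))=\lambda S_1(S_2(x))$ with four quadratic tensors has the same limiting spectrum as a product of \emph{three} spherical matrices.

\subsection{Eigenvalues in the Sense of Qi and Lim}

Let $l=0$ and $G(x)=x^{[d]}$, so that $\nu=\delta_1$. Put $\varrho_d(t)^2=b(t)(1-t)^d$. After the substitution $w\mapsto(1-t)w$, equation \eqref{btheta} becomes
\begin{equation}\label{rho}
\int_0^\infty\exp\big(-(1-t)w-\varrho_d(t)^2w^d\big)\,dw=1 .
\end{equation}
Hence $\varrho_d$ increases from $0$ to $\Gamma(1+1/d)^{d/2}$. By \eqref{radius}, the limit for $T_1\circ\dots\circ T_m$ satisfies
\[
\mu\big\{|\lambda|\le t^{(\alpha-1)/2}\varrho_d(t)\big\}=t\qquad(0<t<1).
\]
Its support is the disc of radius $\Gamma(1+1/d)^{d/2}$. For $d=1$ we have $\varrho_1(t)^2=t$ and $\alpha=m$, which gives the $m$th power of the circular law. For nonlinear factors the order matters: the degrees $(1,2)$ give $\alpha=2$, whereas $(2,1)$ give $\alpha=3$.

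\subsection{Randomly Rotated Power Maps}

Consider the equation $U(Vx)^{[d]}=\lambda x^{[d]}$ with independent Haar unitary matrices $U$ and $V$. For $d=1$ all eigenvalues lie on the unit circle. Let $d\ge2$. By Theorem \ref{thm:limit} and Lemma \ref{lem:diag}, the limit is the law of
\[
e^{i\phi}\sqrt{s(1-t)/s(t)},\qquad s(t)=t/\varrho_d(t)^2 .
\]
Let $\chi_t(w)$ be the integrand in \eqref{rho}. Since $\int_0^\infty\chi_t'\,dw=-1$, we have $s(t)=d\int_0^\infty w^{d-1}\chi_t(w)\,dw$. For $t<t'$, the difference $\chi_{t'}-\chi_t$ has integral zero and changes sign once, from plus to minus. So $s$ decreases strictly from $d!$ to $\Gamma(1+1/d)^{-d}$. The support of the limit is therefore the ring
\[
R_d^{-1}\le|\lambda|\le R_d,\qquad R_d^2=d!\,\Gamma(1+1/d)^d .
\]
For example, $R_2^2=\pi/2$.

\appendix
\section{Appendix}

\subsection{Variance of Logarithmic Potentials}

\begin{lem}\label{lem:var}
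In the setting of Section \ref{sec:inv}, for every $\lambda\in\CC$,
\[
\Var\LL(UFV-\lambda G)\le4n .
\]
\end{lem}

\begin{proof}
For a vector $v$ with $v^*v=1$ and for $|z|=1$, put $R_{v,z}=I+(z-1)vv^*$. Let $P_vh(U)$ be the mean of $h(R_{v,z}U)$ over $z$. We first show that, for $h\in L^2(U(n))$ and uniform $v$,
\begin{equation}\label{poincare}
\Var h\le2n\,\E\|h-P_vh\|_{L^2}^2 .
\end{equation}
The $P_v$ are orthogonal projections, and their average is invariant under conjugation. On an irreducible representation it thus acts as a scalar. Taking the trace, we see that this scalar is the average over $j$ of the proportion of weights whose $j$th coordinate is zero. In a non-trivial irreducible representation, at most half of the weights, counted with multiplicity, are zero. Indeed, the raising operators jointly map the zero weight space injectively into the sum of the other weight spaces. The scalar is therefore at most $1-1/(2n)$, and \eqref{poincare} follows from the Peter--Weyl theorem. The same argument applies to multiplication on the right.

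The function $\Res(UFV-\lambda G)$ is a polynomial in $(U,V)$. It is not identically zero, as one sees by taking $U=zI$ and $V=I$. Hence its logarithm is square integrable on $U(n)\times U(n)$. We bound its degree along the circles above. By (R2), we may assume after a unitary change of coordinates that $v$ is the first basis vector.

If $U$ is replaced by $R_{v,z}U$, then only one form depends on $z$, and it does so linearly. By (R1), the degree in $z$ is at most $d^{n-1}$. If $V$ is replaced by $VR_{v,z}$, then the coefficient of a monomial in which $x_1$ has exponent $a$ has degree at most $a$ in $z$. Apply (R2) with $A=\operatorname{diag}(z,1,\dots,1)$. It shows that these exponents add up to $d^n$ in every term of the resultant. So the degree in $z$ is at most $d^n$.

For uniform $z$ on the unit circle and any $a\in\CC$, we have $\Var\log|z-a|\le\pi^2/12<1$. Factorizing the resultant as a polynomial in $z$, we see that the variance of $\LL=d^{-n}\log|\Res|$ along each circle is at most $1$. Now apply \eqref{poincare} to $U$ and to $V$, and add the two bounds by the Efron--Stein inequality.
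\end{proof}

\subsection{Logarithmic Moments of Weighted Sums}

\begin{lem}\label{lem:sums}
Let $\zeta=\sum_I\omega_I\xi_I$ be a finite sum with $\sum_I|\omega_I|^2=1$, where the $\xi_I$ are independent copies of a variable satisfying \eqref{entries}. Put $\gamma'=\min\{\gamma,1\}/2$. The following statements hold uniformly in the weights and in $z\in\CC$.
\begin{enumerate}
\item[(i)] For $0<\eta\le1$, we have $\Pr\{|\zeta+z|\le\eta\}\le C\eta^{\gamma'}$ and $\E\log^+(\eta/|\zeta+z|)\le C\eta^{\gamma'}$.
\item[(ii)] $\E\big|\log|\zeta+z|-\log\max\{1,|z|\}\big|^4\le C$.
\item[(iii)] For every $\varepsilon>0$ there is $\delta\in(0,1)$ with the following property. If $\max_I|\omega_I|\le\delta$ and $|\sum_I\omega_I^2|\le\delta$, then, for Gaussian $g$ and all $t\ge0$,
\[
\big|\E\log\max\{|\zeta+z|,t\}-\E\log\max\{|g+z|,t\}\big|\le\varepsilon .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $|\omega_I|\ge\sqrt\eta$ for some $I$, condition on the other variables and use \eqref{entries}. Suppose now that all weights are smaller. For a real variable $X$, let $\mathcal Q(X,a)$ be the largest probability of an interval of length $a$. By \eqref{entries}, there is $c\in(0,1)$ such that, for every $\omega\ne0$, the real or the imaginary part $X$ of $\omega\xi$ satisfies $\mathcal Q(X,c|\omega|)\le1-c$. One of the two choices works for a set of indices with $\sum|\omega_I|^2\ge1/2$. The Kolmogorov--Rogozin inequality \cite[Chapter 2]{Petrov} states that, for independent real variables $X_I$ and $0<a_I\le a$,
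\[
\mathcal Q\Big(\sum_IX_I,a\Big)\le Ca\Big(\sum_Ia_I^2\big(1-\mathcal Q(X_I,a_I)\big)\Big)^{-1/2}.
\]
With $a_I=c|\omega_I|$ and $a=2\sqrt\eta$, it gives the bound $C\sqrt\eta$. The second estimate in (i) follows by integration.

(ii) The ratio $|\zeta+z|/\max\{1,|z|\}$ is at most $1+|\zeta|$. Let $\eta\le1/2$. If $|z|\le\eta^{-1/2}$, then by (i) the ratio is below $\eta$ with probability at most $C\eta^{\gamma'/2}$. If $|z|>\eta^{-1/2}$, this event forces $|\zeta|\ge|z|/2$, which has probability at most $4\eta$. So the logarithm of the ratio has uniformly exponential tails.

(iii) We have $\E\zeta^2=\E\xi^2\sum_I\omega_I^2$. By the Lindeberg--Feller theorem, $\zeta$ converges in distribution to $g$ along any sequence of weights with $\delta\to0$. Since the second moments are bounded, it converges in the Wasserstein distance $W_1$ as well. By (i), replacing $t$ with $\max\{t,\eta\}$ changes both expectations by at most $C\eta^{\gamma'}$. After this change the test function has Lipschitz constant at most $1/\eta$. Hence the difference is at most $C\eta^{\gamma'}+W_1(\zeta,g)/\eta$. It remains to choose first $\eta$ and then $\delta$.
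\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Bai} Bai, Z. D. {\em Circular law.} Ann. Probab. 25, 1997, 494--529.

\bibitem{Bonnin} Bonnin, R. {\em Universality of the Wigner--Gurau limit for random tensors.} Preprint, 2024.

\bibitem{BGS} Bost, J.-B.; Gillet, H.; Soul\'e, C. {\em Heights of projective varieties and positive Green forms.} J. Amer. Math. Soc. 7, 1994, 903--1027.

\bibitem{BB} Breiding, P.; B\"urgisser, P. {\em Distribution of the eigenvalues of a random system of homogeneous polynomials.} arXiv:1507.02539.

\bibitem{CKMYZ} Collins, B.; Kitagawa, Y.; Miyagawa, A.; Yuan, W.; Zhong, P. {\em Brown measures and spectral convergence for arbitrary GUE polynomials.} Preprint, arXiv:2611.12785.

\bibitem{Cooper} Cooper, J. {\em Adjacency spectra of random and complete hypergraphs.} arXiv:1507.07118.

\bibitem{CLO} Cox, D.; Little, J.; O'Shea, D. {\em Using algebraic geometry.} Second edition. Springer, New York, 2005.

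\bibitem{DW} Ding, W.; Wei, Y. {\em Generalized tensor eigenvalue problems.} SIAM J. Matrix Anal. Appl. 36, 2015, 1073--1099.

\bibitem{DTZ} Do\u{g}an, M. L.; Tsigaridas, E.; Zafeirakopoulos, Z. {\em Resultant multiplicity via projective degrees and applications to tensor eigenvalues.} Preprint, arXiv:2609.01268.

\bibitem{Girko} Girko, V. L. {\em The circular law.} Teor. Veroyatnost. i Primenen. 29, 1984, 669--679.

\bibitem{GKT} G\"otze, F.; K\"osters, H.; Tikhomirov, A. {\em Asymptotic spectra of matrix-valued functions of independent random matrices and free probability.} arXiv:1408.1732.

\bibitem{GKZ} Guionnet, A.; Krishnapur, M.; Zeitouni, O. {\em The single ring theorem.} Ann. of Math. 174, 2011, 1189--1217.

\bibitem{Gurau} Gurau, R. {\em On the generalization of the Wigner semicircle law to real symmetric tensors.} Preprint, 2020.

\bibitem{HL} Haagerup, U.; Larsen, F. {\em Brown's spectral distribution measure for $R$-diagonal elements in finite von Neumann algebras.} J. Funct. Anal. 176, 2000, 331--367.

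\bibitem{Han1} Han, Y. {\em Brown measure convergence for the spectrum of polynomials in Ginibre matrices.} Preprint, arXiv:2606.01664.

\bibitem{Han2} Han, Y. {\em Universality of Brown measure convergence for non-Gaussian matrix polynomials with adjoints.} Preprint, arXiv:2611.20657.

\bibitem{HZ} Ho, C.-W.; Zhong, P. {\em Deformed single ring theorems.} arXiv:2210.11147.

\bibitem{Howard} Howard, R. {\em The kinematic formula in Riemannian homogeneous spaces.} Mem. Amer. Math. Soc. 106, no.~509, 1993.

\bibitem{Jou} Jouanolou, J.-P. {\em Le formalisme du r\'esultant.} Adv. Math. 90, 1991, 117--263.

\bibitem{KK} Kieburg, M.; K\"osters, H. {\em Exact relation between singular value and eigenvalue statistics.} arXiv:1601.02586.

\bibitem{Lim} Lim, L.-H. {\em Singular values and eigenvalues of tensors: a variational approach.} Proc. IEEE CAMSAP, 2005, 129--132.

\bibitem{Petrov} Petrov, V. V. {\em Limit theorems of probability theory.} Oxford University Press, 1995.

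\bibitem{Qi} Qi, L. {\em Eigenvalues of a real supersymmetric tensor.} J. Symbolic Comput. 40, 2005, 1302--1324.

\bibitem{RV} Rudelson, M.; Vershynin, R. {\em Invertibility of random matrices: unitary and orthogonal perturbations.} J. Amer. Math. Soc. 27, 2014, 293--338.

\bibitem{TV} Tao, T.; Vu, V. {\em Random matrices: universality of ESDs and the circular law.} With an appendix by M. Krishnapur. Ann. Probab. 38, 2010, 2023--2065.

\bibitem{WF} Wei, Y.; Fyodorov, Y. V. {\em On the mean density of complex eigenvalues for an ensemble of random matrices with prescribed singular values.} arXiv:0809.2726.

\end{thebibliography}
\end{document}
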